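\documentclass[UKenglish,a4paper,cleveref,thm-restate]{lipics-v2021}
\usepackage{booktabs,tikz}

\newcommand*{\bO}{\mathcal{O}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Arr}{\mathcal{A}}
\newcommand*{\seg}[1]{\overline{#1}}
\newcommand*{\queryseg}{\seg{pq}}
\newcommand*{\SetSize}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}
\crefname{fact}{Fact}{Facts}

\title{Segment Visibility Counting by Window Directions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Consider \(m\) points or line segments in a simple \(n\)-gon.
Buchin et al.\ showed how to count those visible from a query segment in
\(\bO(\log n\log nm)\) time with \(\bO(nm^{2+\eps}+n^2)\) space.
We give a short proof of their theorem, which also improves the bounds to
\(\bO(\log nm)\) time and \(\bO(nm^2)\) space.
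An object is hidden from a segment exactly when the segment lies in one pocket
of the object's visibility polygon.
This can be tested at a single endpoint of the segment, and the direction of the
pocket's window tells us which one.
A query thus reduces to two point locations and a constant number of orthogonal
range counts.
\end{abstract}

\section{Introduction}\label{sec:intro}
We are given a simple polygon \(P\) on \(n\) vertices and a set \(A\) of \(m\)
\emph{objects} in \(P\), each a point or a line segment.
Two subsets of \(P\) \emph{see} each other if some line segment in \(P\) joins a
point of one to a point of the other; objects do not block the view.
The task is to preprocess \(P\) and \(A\) so that, for a query segment
\(\queryseg\subseteq P\), we can quickly find the number \(C(\queryseg,A)\) of
objects that see \(\queryseg\).
Buchin, Custers, van der Hoog, L\"offler, Popov, Roeloffzen, and
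Staals~\cite{buchin22} studied this problem with applications to movement
analysis in mind, and achieved polylogarithmic query time.
Our purpose is to give a simpler proof of their result.

\subparagraph*{Related work.}
The region visible from a point or a segment in \(P\) can be found in linear
time~\cite{guibas87,joe87}; see Ghosh~\cite{ghosh07} for background.
There are data structures that report this region for a query
point~\cite{aronov02,bhore26,bose02} or a query segment~\cite{chen15}, and
others that count the visible parts of the polygon itself~\cite{bose02,bygi15}.
Gudmundsson and Morin~\cite{gudmundsson10} count approximately in the setting
where the objects are also the obstacles.

The closest work is that of Buchin et al.~\cite{buchin22}.
For query \emph{points,} they overlay the visibility polygons of all objects and
store a count in each cell; Bose et al.~\cite{bose02} had shown that this
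arrangement has complexity \(\bO(nm^2)\).
For query \emph{segments,} which may cross many cells, they leave the
arrangement aside.
They cover the query by triangles and hourglasses from a hierarchical
decomposition of \(P\), distinguish several classes of visibility cones, and
count each class using multilevel cutting trees and shortest path maps.
A further construction handles objects that are segments.
We know of no other proof of their bounds.

\subparagraph*{Results and organisation.}
We show that the arrangement suffices for segment queries as well, and that only
the two cells containing \(p\) and \(q\) need to be inspected.

\begin{restatable}{theorem}{theoremMain}\label{thm:main}
Any set \(A\) of \(m\) points and line segments in a simple \(n\)-gon \(P\) can
be preprocessed in \(\bO(nm^2\log nm)\) time into a data structure of size
\(\bO(nm^2)\) that returns \(C(\queryseg,A)\) in \(\bO(\log nm)\) time for any
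query segment \(\queryseg\subseteq P\).
\end{restatable}

This contains both segment query theorems of Buchin et al., for point objects
and for segment objects (Theorems~3 and~4 in the arXiv version
of~\cite{buchin22}).
\Cref{tab:results} compares the bounds.

\begin{restatable}[Buchin et al.]{corollary}{corollaryOld}\label{cor:old}
For every constant \(\eps>0\), the same queries can be answered in
\(\bO(\log n\log nm)\) time with \(\bO(nm^{2+\eps}+n^2)\) space, after
\(\bO(nm^{2+\eps}+nm\log n+n^2\log m)\) preprocessing time.
\end{restatable}

\begin{table}[tb]
\centering
\caption{Bounds for segment queries. In both rows, the objects may be points or
segments.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Source & Space & Preprocessing & Query\\
\midrule
\cite{buchin22} & \(\bO(nm^{2+\eps}+n^2)\) &
  \(\bO(nm^{2+\eps}+nm\log n+n^2\log m)\) & \(\bO(\log n\log nm)\)\\
\Cref{thm:main} & \(\bO(nm^2)\) & \(\bO(nm^2\log nm)\) & \(\bO(\log nm)\)\\
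\bottomrule
\end{tabular}
\end{table}

Most of our ingredients are known.
Besides the arrangement, we take from Buchin et al.\ the idea of counting the
hidden objects rather than the visible ones.
Storing only the changes between neighbouring cells is done by Bose et
al.~\cite{bose02} and, with persistent search trees, by Aronov et
al.~\cite{aronov02}.
Combining counts taken at the two ends of a query segment is a familiar device
in intersection counting; see, for example, Chan and Zheng~\cite{chan22}.
What we add is the observation that sorting the pockets by the directions of
their windows separates the roles of \(p\) and \(q\) (\cref{lem:endpoint}).

\Cref{sec:prelims} states the standard tools that we use, \cref{sec:segment}
contains the proof, and \cref{sec:extra} gives an application and some open
questions.

\section{Preliminaries}\label{sec:prelims}
We work in the real RAM with the usual integer words of \(\Theta(\log nm)\) bits.
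Polygons are closed, and \(\partial P\) denotes the boundary of \(P\).

\subparagraph*{Windows and pockets.}
A \emph{chord} is a segment whose endpoints lie on \(\partial P\) and whose other
points lie in the interior of \(P\).
Removing a chord splits \(P\) into two components.
The \emph{visibility polygon} \(V(a)\) of an object \(a\) is the set of points of
\(P\) that see \(a\).

\begin{fact}[\cite{chazelle91,guibas87,joe87}; see also~\cite{ghosh07,suri90}]
\label{fact:vis}
For a point or segment \(a\) in general position in \(P\), the set \(V(a)\) is a
simple polygon with \(\bO(n)\) vertices and can be computed in \(\bO(n)\) time.
Each of its edges lies on \(\partial P\) or is a chord of \(P\).
\end{fact}

The edges of the second kind are the \emph{windows} of \(a\).
A window \(w\) cuts off a \emph{pocket} \(K\), the component of \(P\setminus w\)
that avoids \(V(a)\); see \cref{fig:pocket}.
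The pockets of \(a\) are precisely the connected components of
\(P\setminus V(a)\).
We write \(\nu_K\) for the normal of \(w\) that points into \(K\), and
\(\theta_K\in[0,2\pi)\) for the angle of \(\nu_K\).
Angles are only ever compared, which can be done on the vectors.
Pockets of different objects count as different even if they are equal as sets.
There are \(\bO(nm)\) pockets in total.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=.85,>=stealth]
\fill[black!12] (3,2)--(7,0)--(8,0)--(8,4)--(3.6,4)--cycle;
\draw[thick] (0,0)--(8,0)--(8,4)--(3.6,4)--(3,2)--(2.4,4)--(0,4)--cycle;
\draw[dotted] (1,3)--(3,2);
\draw[very thick,blue] (3,2)--(7,0);
\node[blue] at (3.35,1.5) {\(w\)};
\fill (1,3) circle (2pt) node[above] {\(a\)};
\node at (1.1,1.2) {\(V(a)\)};
\node at (4.4,3.5) {\(K\)};
\draw[->,thick,blue] (4,1.5)--(4.35,2.2) node[above] {\(\nu_K\)};
\draw[->,thick] (5.3,2.5)--(7.3,3.1);
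\fill (5.3,2.5) circle (1.6pt) node[below] {\(p\)};
\node[above] at (7.3,3.1) {\(q\)};
\draw[->,thick] (2.8,0.5)--(7.2,1.3);
\fill (2.8,0.5) circle (1.6pt) node[left] {\(p'\)};
\node[above] at (7.2,1.3) {\(q'\)};
\end{tikzpicture}
\caption{A pocket \(K\) of \(a\) with window \(w\).
Both directed segments make an acute angle with \(\nu_K\), so they can enter
\(K\) but cannot leave it.
Such a segment lies in \(K\) if and only if its first endpoint does.}
\label{fig:pocket}
\end{figure}

\subparagraph*{Point location and range counting.}
We need two classical data structures.

\begin{fact}[{\cite[Chapter~2]{berg08} and~\cite{kirkpatrick83}}]\label{fact:pl}
The planar subdivision formed by \(k\) non-overlapping segments with \(x\)
intersection points can be built in \(\bO((k+x)\log k)\) time, together with a
structure of size \(\bO(k+x)\) that finds the face containing a query point in
\(\bO(\log k)\) time.
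\end{fact}

\begin{fact}[\cite{chazelle88}]\label{fact:range}
A multiset of \(k\) points in the plane can be preprocessed in \(\bO(k\log k)\)
time and stored in \(\bO(k)\) space so that the points in an axis-parallel query
rectangle can be counted in \(\bO(\log k)\) time.
\end{fact}

\subparagraph*{General position.}
We assume that the objects and the query lie in the interior of \(P\), that no
three of the vertices of \(P\) and endpoints of objects are collinear, and that
\(p\) and \(q\) lie on no window.
This is no restriction.
Push every vertex of \(P\) by a small \(\delta>0\) along its exterior angle
bisector, so that the new polygon contains \(P\) in its interior.
Then perturb all vertices and endpoints generically by amounts much smaller than
\(\delta\).
A line of sight in \(P\) stays clear of the enlarged boundary, so it survives the
perturbation.
Conversely, if an object sees the query for arbitrarily small \(\delta\), then a
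subsequence of the lines of sight converges to a line of sight in \(P\).
Hence the answer is unchanged for all small enough \(\delta\).
We carry out both steps symbolically~\cite{edelsbrunner90}, at a constant cost
per geometric test.
The points \(p\) and \(q\) receive the smallest infinitesimals, so the
preprocessing does not depend on the query.
Windows of different objects may still coincide or share endpoints, and the
proofs below allow this.

\section{Segment Queries}\label{sec:segment}
For a point \(u\in P\) and a set \(I\subseteq[0,2\pi)\) of angles, let
\[
N(u,I)=\text{the number of pockets \(K\) with \(u\in K\) and \(\theta_K\in I\).}
\]
In \cref{sec:ds}, we build a data structure that evaluates \(N\) when \(I\) is an
interval.
In \cref{sec:count}, we express \(C(\queryseg,A)\) by one value of \(N\) at \(p\)
and one at \(q\).

\subsection{The Data Structure}\label{sec:ds}
Let \(\Arr\) be the subdivision of \(P\) formed by the windows of all objects;
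we call its faces \emph{cells.}
The following bound is due to Bose et al.~\cite{bose02}; we include the short
proof.

\begin{lemma}\label{lem:arr}
Every window consists of at most \(2m+1\) edges of \(\Arr\).
Consequently, \(\Arr\) has complexity \(\bO(nm^2)\).
\end{lemma}
\begin{proof}
Windows are chords, so two windows that meet in the interior of \(P\) either
coincide or cross.
Suppose that a window \(w\) crosses the window of a pocket \(K\).
The two have no other common point, so on one side of the crossing, \(w\) stays
in \(K\) up to and including its endpoint.
The pockets of one object are disjoint and \(w\) has two endpoints, so \(w\)
crosses at most two windows per object.
The second claim follows since there are \(\bO(nm)\) windows.
\end{proof}

\begin{lemma}\label{lem:ds}
In \(\bO(nm^2\log nm)\) time, we can build a data structure of size
\(\bO(nm^2)\) that returns \(N(u,I)\) in \(\bO(\log nm)\) time, for any interval
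\(I\) and any interior point \(u\) of \(P\) that lies on no window.
\end{lemma}
\begin{proof}
Compute all windows by \cref{fact:vis} and merge equal ones by sorting, keeping
with each window the list of its pockets.
Build \(\Arr\) and its point location structure by \cref{fact:pl}.
Each cell is contained in, or disjoint from, each pocket.

A depth-first traversal of the dual graph of \(\Arr\), which is connected, gives
a walk \(f_0,f_1,\dots\) that visits every cell and crosses each edge at most
twice.
With every cell \(f\), store one time \(t\) at which \(f_t=f\).
We record the walk in two multisets \(E^+\) and \(E^-\) of points in the plane.
Whenever the walk enters a pocket \(K\) at time \(t\), add the point
\((t,\theta_K)\) to \(E^+\); whenever it leaves \(K\) at time \(t\), add
\((t,\theta_K)\) to \(E^-\).
The pockets containing \(f_0\) count as entered at time \(0\); there are at most
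\(m\) of them, and direct testing finds them in \(\bO(nm)\) time.
After that, the walk enters or leaves \(K\) exactly when it crosses an edge on
the window of \(K\).
By \cref{lem:arr}, this happens at most \(2(2m+1)\) times per pocket.
So \(E^+\) and \(E^-\) have \(\bO(nm^2)\) points, and we can read them off the
lists of pockets in \(\bO(nm^2)\) time.
Store both by \cref{fact:range}.

Given \(u\) and \(I\), locate the cell containing \(u\) and fetch its time \(t\).
Up to time \(t\), the number of entries into a pocket minus the number of exits
from it is \(1\) if the pocket contains \(f_t\), and \(0\) otherwise.
Summing over the pockets with angle in \(I\) gives
\[
N(u,I)=\SetSize{E^+\cap([0,t]\times I)}-\SetSize{E^-\cap([0,t]\times I)}\,,
\]
so two range counting queries complete the computation.
\end{proof}

\subsection{Counting Objects via Their Pockets}\label{sec:count}
It remains to count the pockets that contain the whole query segment.

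\begin{lemma}\label{lem:endpoint}
Let \(K\) be a pocket.
If \(\nu_K\cdot(q-p)\geq0\), then \(\queryseg\subseteq K\) if and only if
\(p\in K\).
Otherwise, \(\queryseg\subseteq K\) if and only if \(q\in K\).
\end{lemma}
\begin{proof}
Suppose that \(p\in K\) but \(\queryseg\not\subseteq K\), and move from \(p\)
towards \(q\).
Since \(\queryseg\) lies in the interior of \(P\), the first point outside \(K\)
lies in the relative interior of the window of \(K\).
We reach it from the side into which \(\nu_K\) points, so
\(\nu_K\cdot(q-p)<0\).
This proves the first claim.
The second follows by exchanging \(p\) and \(q\).
\end{proof}

We can now prove the results stated in the introduction.

\theoremMain*
\begin{proof}
Build the data structure of \cref{lem:ds}.
An object \(a\) fails to see \(\queryseg\) exactly when
\(\queryseg\subseteq P\setminus V(a)\).
As \(\queryseg\) is connected, this means that it lies in a pocket of \(a\), and
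that pocket is unique.
Hence \(m-C(\queryseg,A)\) is the number of pockets containing \(\queryseg\).

Let \(I\) be the set of angles of the directions \(\nu\) with
\(\nu\cdot(q-p)\geq0\), and let \(J=[0,2\pi)\setminus I\).
By \cref{lem:endpoint},
\[
C(\queryseg,A)=m-N(p,I)-N(q,J)\,.
\]
Each of \(I\) and \(J\) is a disjoint union of at most two intervals, so we
obtain the answer from at most four queries to the data structure.
\end{proof}

\corollaryOld*
\begin{proof}
Only the preprocessing time needs checking.
If \(n\leq m^3\), then \(\log nm=\bO(m^\eps)\), so
\(nm^2\log nm=\bO(nm^{2+\eps})\).
If \(n>m^3\), then \(nm^2\log nm=\bO(n^{5/3}\log n)=\bO(n^2)\).
This is within the stated bound when \(m\geq2\); for \(m=1\), the time is
\(\bO(n\log n)\), which is within it as well.
\end{proof}

\begin{remark}
The linear space in \cref{fact:range} is not needed for \cref{cor:old}.
A textbook layered range tree~\cite[Chapter~5]{berg08} raises our space to
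\(\bO(nm^2\log nm)\), which is \(\bO(nm^{2+\eps}+n^2)\) by the same calculation.
\end{remark}

\section{Extensions and Future Work}\label{sec:extra}
\subsection{Counting Visible Pairs}
Given two sets \(A\) and \(B\) of \(m\) objects each, we may want the number of
pairs in \(A\times B\) that see each other.
We use the same grouping technique as Buchin et al.~\cite{buchin22}.
Split \(A\) into \(\bO(m/g)\) groups of size at most
\(g=\lceil\sqrt{m/n}\,\rceil\), apply \cref{thm:main} to each group, and query
each structure with every object of \(B\).
The total time is
\[
\bO\Bigl(\frac{m}{g}\,(ng^2+m)\log nm\Bigr)
=\bO\bigl((nm+n^{1/2}m^{3/2})\log nm\bigr)\,.
\]

\subsection{Open Questions}
When the objects and the query are all points, Buchin et al.\ also give a
structure with only \(\bO(n+m^{2+\eps}\log n)\) space.
Our argument does not recover that separate result, and it is natural to ask
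whether a similar bound holds for segment queries.
Polygons with holes also need a different idea, since a chord need not separate
such a polygon.

\end{document}
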